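\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem*{theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sys}{Sys}
\DeclareMathOperator{\vol}{Vol}

\title{Combinatorial systolic inequalities by counting cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kowalick, Lafont and Minemyer: on any class of closed smooth $n$-manifolds, the systolic inequality for Riemannian metrics is equivalent to the systolic inequality for smooth triangulations. Earlier proofs construct triangulations in which every simplex has controlled shape. We instead cut an arbitrary fine triangulation along cubical grids and count the pieces, ignoring their shapes. The argument is elementary and gives explicit constants.
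\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}

\section{\bf Introduction}

Let $M$ be a closed smooth $n$-manifold. A Riemannian metric $g$ on $M$ has a volume $\vol_g(M)$ and a \emph{systole} $\sys_g(M)$, the least length of a non-contractible loop. Both have counterparts for a smooth triangulation $\T$ of $M$: we write $\vol_\T(M)$ for the number of $n$-simplices, and $\sys_\T(M)$ for the least number of edges in a non-contractible edge loop. Our purpose is to give a simple proof of the following result of Kowalick, Lafont and Minemyer \cite{KLM}.

\begin{theorem}
For any class $\mathcal M$ of closed smooth $n$-manifolds, the following are equivalent.
\begin{enumerate}
\item There is a constant $C$ such that
$$\sys_g(M)\le C\sqrt[n]{\vol_g(M)}$$
for all $M\in\mathcal M$ and all Riemannian metrics $g$ on $M$.
\item There is a constant $C'$ such that
$$\sys_\T(M)\le C'\sqrt[n]{\vol_\T(M)}$$
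for all $M\in\mathcal M$ and all smooth triangulations $\T$ of $M$.
\end{enumerate}
Given $C$ one may take $C'=3C$, and given $C'$ one may take $C=5n^{3/2}C'$.
\end{theorem}

For example, Gromov \cite{Gromov} proved (1) for the class of essential $n$-manifolds, so that class satisfies (2) as well.

As in \cite{KLM}, the two implications come from two comparison theorems. We write $l_g$ for Riemannian length, and $l_\T$ for the number of edges in an edge loop.

\begin{thm}[Discretizing a metric]\label{thm:cut}
Every closed Riemannian $n$-manifold $(M,g)$ has a smooth triangulation $\T$ all of whose edges $e$ satisfy
$$l_g(e)\,\sqrt[n]{\vol_\T(M)}\le 5n^{3/2}\sqrt[n]{\vol_g(M)}.$$
\end{thm}

This has been the difficult direction. In \cite{KLM}, the manifold is embedded isometrically by Nash's theorem, and Whitney's triangulation procedure is carried out with estimates, so as to bound the volume of each simplex from below. Colin de Verdi\`ere, Hubard and de Mesmay \cite[Section 3.2 and Appendix A]{CHM} use Delaunay triangulations of fine nets. Above dimension two, the Delaunay complex of a fine generic net can fail to be a triangulation \cite{BDGM}, so that route needs a perturbation theorem such as the one of Boissonnat, Dyer and Ghosh \cite{BDG}. Bowditch's bilipschitz triangulations \cite{Bowditch} would serve as well. All of these constructions work to exclude thin simplices.

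For Theorem \ref{thm:cut}, however, thin simplices are harmless as long as there are few of them. We take any triangulation so fine that $g$ is almost constant on each $n$-simplex, and cut each $n$-simplex along its own grid of cubes of side $\e$. Neighboring grids do not match, so a lower-dimensional face is cut by the grids of all the $n$-simplices containing it. Coning then produces a triangulation. The whole cubes contribute at most $4^nn!\vol_g(M)\,\e^{-n}$ top-dimensional simplices, and the broken ones contribute $O(\e^{1-n})$. The constant in this error term depends on all our choices, but the term is negligible as $\e\to0$. The details are in Section \ref{sec:cut}.

\begin{thm}[Smoothing a triangulation]\label{thm:smooth}
For every smooth triangulation $\T$ of a closed smooth $n$-manifold $M$, there is a Riemannian metric $g$ on $M$ such that
\begin{enumerate}
\item $\vol_g(M)\le\vol_\T(M)$;
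\item every loop $\gamma$ is freely homotopic to an edge loop $p$ with $l_\T(p)\le 3\,l_g(\gamma)$.
\end{enumerate}
\end{thm}

Here we make all simplices equilateral, and use a single cutoff function to replace this singular metric by a larger smooth one near the $(n-1)$-skeleton. The barycentric coordinates are then uniformly Lipschitz, and simplicial approximation gives (2). This is done in Section \ref{sec:smooth}.

\begin{proof}[Proof of Main Theorem]
{\bf ($\Rightarrow$)} Given a smooth triangulation $\T$ of $M\in\mathcal M$, take $g$ from Theorem \ref{thm:smooth}. Then
$$\sys_\T(M)\le 3\sys_g(M)\le 3C\sqrt[n]{\vol_g(M)}\le 3C\sqrt[n]{\vol_\T(M)}.$$

\noindent{\bf ($\Leftarrow$)} Given a metric $g$ on $M\in\mathcal M$, take $\T$ from Theorem \ref{thm:cut}, and let $E$ be the largest $g$-length of an edge. Then
\[\sys_g(M)\le E\sys_\T(M)\le C'E\sqrt[n]{\vol_\T(M)}\le 5n^{3/2}C'\sqrt[n]{\vol_g(M)}.\qedhere\]
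\end{proof}

\begin{rem}
The deduction just given follows \cite{KLM}, part of which goes back to Kowalick's thesis \cite{Kowalick}. Closely related results were found independently in \cite{CHM}, whose Section 3.2 contains a sharper form of Theorem \ref{thm:cut} for surfaces. The equilateral metric appears in both papers. The idea of replacing it by a \emph{larger} smooth metric on a set of small volume is taken from \cite[Section 3.1]{CHM}, and the approximation of loops using open stars is classical. Filling the cells of a coarse mesh with fine periodic patterns, up to a negligible boundary layer, is a known device in finite element approximation; see Mirebeau \cite[Section 3.2]{Mirebeau} and the references there. The contribution of this note is to show that this device, with the matching rule of Section \ref{sec:cut}, can replace the quantitative triangulation theorems in every dimension.
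\end{rem}

\section{Background material and notation}

Throughout, $n\ge1$. A \emph{smooth triangulation} of $M$ is a finite simplicial complex in some Euclidean space, together with a homeomorphism onto $M$ that restricts to a smooth embedding on each closed simplex. We use the homeomorphism to identify the complex with $M$. The $n$-simplices are called \emph{facets}, and every simplex is a face of one of them. Simplices are closed, and $\tau^\circ$ denotes the relative interior of $\tau$. It is immediate from the definition that a linear subdivision of a smooth triangulation is again a smooth triangulation.

Apart from textbook calculus and topology, we use only the theorem of Cairns and Whitehead that \emph{every closed smooth manifold has a smooth triangulation} \cite{Whitehead}, \cite[Theorem 10.6]{Munkres}. We need no information about the number, size or shape of its simplices.

Loops are piecewise smooth and, unless constant, parametrized by arc length. A vertex counts as an edge loop with no edges. If every loop is contractible, both systoles are $+\infty$.

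\section{Discretizing a metric}\label{sec:cut}

In this section we prove Theorem \ref{thm:cut}.

\subsection{Choosing affine charts}
Start with any smooth triangulation of $M$. In affine coordinates on one of its facets, $g$ is a continuous family of positive definite quadratic forms $g_x$, with $x$ ranging over a compact set. Hence $g_x\le 2g_y$ whenever $x$ and $y$ are close enough. Let $K$ be an iterated barycentric subdivision so fine that this holds for any two points of a facet of $K$.

For each facet $\sigma$ of $K$, pick $y\in\sigma$ and an affine embedding $A_\sigma\colon\sigma\to\R^n$ that pulls the Euclidean metric back to the constant form $2g_y$. Since $g_x\le2g_y\le4g_x$, every tangent vector $w$ at a point of $\sigma$ satisfies
\begin{equation}\label{eq:chart}
|w|_g\le|dA_\sigma(w)|\le2|w|_g.
\end{equation}
The complex $K$ and the charts $A_\sigma$ are now fixed. Constants in $O(\cdot)$ may depend on them, but not on the parameter $\e\in(0,1)$ introduced next.

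\subsection{The triangulation $\T$}
Partition $\R$ into the points of $\e\Z$ and the open intervals between them, and call these sets \emph{parts}. For a simplex $\tau$ of $K$, let $F(\tau)$ be the set of coordinate functions of the charts $A_\sigma$, where $\sigma$ runs over all facets containing $\tau$. A \emph{cell} is a non-empty set of the form
$$c=\{x\in\tau^\circ : f(x)\in I_f\text{ for all }f\in F(\tau)\},$$
where $\tau$ is a simplex of $K$ and each $I_f$ is a part (see Figure \ref{fig:grids}). There are finitely many cells, and they partition $M$. Being defined by affine equations and strict affine inequalities, $c$ is the relative interior of the convex polytope
$$\bar c=\{x\in\tau : f(x)\in \overline{I_f}\text{ for all }f\in F(\tau)\}.$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\begin{scope}
\clip (0,-1.8)--(0,1.8)--(-4,0.3)--cycle;
\draw[gray,rotate=20,step=0.5] (-5,-5) grid (5,5);
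\end{scope}
\begin{scope}
\clip (0,-1.8)--(0,1.8)--(4,-0.3)--cycle;
\draw[gray,rotate=-35,shift={(0.2,0.1)},step=0.5] (-5,-5) grid (5,5);
\end{scope}
\draw[thick] (0,-1.8)--(-4,0.3)--(0,1.8)--(4,-0.3)--cycle;
\draw[very thick] (0,-1.8)--(0,1.8);
\end{tikzpicture}
\caption{The interior of each facet is cut by its own grid. The common face is cut by both.}\label{fig:grids}
\end{figure}

\emph{The polytope $\bar c$ is a union of cells.} Indeed, let $c'$ be a cell meeting $\bar c$, defined by a simplex $\tau'$ and parts $I'_f$. Then $\tau'$ is a face of $\tau$, so $F(\tau')\supseteq F(\tau)$. For each $f\in F(\tau)$, the part $I'_f$ meets $\overline{I_f}$ and is therefore contained in it. Thus $c'\subseteq\bar c$.

It follows that the relative boundary $\bar c\setminus c$ is a union of cells of smaller dimension. We may therefore triangulate the polytopes $\bar c$ in order of increasing dimension, by coning the already triangulated boundary to a point of $c$. The result is a linear subdivision $\T$ of $K$, and hence a smooth triangulation of $M$. Its $k$-simplices correspond to the chains $\bar c_0\subsetneq\dots\subsetneq\bar c_k$, and the simplex given by such a chain lies in $\bar c_k$.

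\subsection{Proof of Theorem \ref{thm:cut}}
By a \emph{cube} we mean a closed $n$-cube of the grid with vertex set $\e\Z^n$. An edge $e$ of $\T$ lies in some $\bar c$, which lies in a facet $\sigma$ of $K$ and is mapped into a cube by $A_\sigma$. So \eqref{eq:chart} gives
\begin{equation}\label{eq:edge}
l_g(e)\le\sqrt n\,\e.
\end{equation}

We now count facets of $\T$. Each lies in the closure of an $n$-dimensional cell, and such a cell has the form $c=\sigma^\circ\cap A_\sigma^{-1}(Q^\circ)$ for a facet $\sigma$ of $K$ and a cube $Q$. Call $c$ \emph{whole} if $Q\subseteq A_\sigma(\sigma^\circ)$, and \emph{broken} otherwise.

\smallskip
\noindent{\bf Whole cells.} By \eqref{eq:chart}, the simplices $A_\sigma(\sigma)$ have total volume at most $2^n\vol_g(M)$, so there are at most $2^n\vol_g(M)\,\e^{-n}$ whole cells. If $c$ is whole, the cells in $\bar c$ correspond to the faces of $Q$. Thus $\bar c$ contains one facet of $\T$ for each complete flag of faces of $Q$, which makes $2^nn!$ facets.

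\smallskip
\noindent{\bf Broken cells.} If $c$ is broken, then $Q$ meets the boundary of $A_\sigma(\sigma)$. So $Q$ lies in the closed $\sqrt n\,\e$-neighborhood of that boundary, which has volume $O(\e)$. Hence there are $O(\e^{1-n})$ broken cells.

Moreover, $\bar c\subseteq A_\sigma^{-1}(Q)$ has diameter $O(\e)$ in the Euclidean space containing $K$. For each face $\tau$ of $\sigma$, each of the finitely many fixed affine functions $f\in F(\tau)$ therefore varies by $O(\e)$ on $\bar c\cap\tau$, and takes its values there in $O(1)$ parts. A cell is determined by its simplex $\tau$ and its parts, so $\bar c$ contains $O(1)$ cells. It therefore contains $O(1)$ chains, and $O(1)$ facets of $\T$.

\smallskip
Adding the two contributions, we obtain
$$\e^n\vol_\T(M)\le 4^nn!\vol_g(M)+O(\e).$$
Since $4^nn!<(5n)^n$, for small $\e$ this gives $\e\sqrt[n]{\vol_\T(M)}\le5n\sqrt[n]{\vol_g(M)}$. Together with \eqref{eq:edge}, this proves the theorem.\qed

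\section{Smoothing a triangulation}\label{sec:smooth}

In this section we prove Theorem \ref{thm:smooth}. For a vertex $v$ of $\T$, let $\lambda_v\colon M\to[0,1]$ be its barycentric coordinate. The set $\{\lambda_v>0\}$ is the open star of $v$, and is star-shaped about $v$. Put $a=4/(n+1)$.

\subsection{The metric $g$}
Give each facet the equilateral metric $g_0=a^{-2}\sum_v d\lambda_v^2$. The standard simplex in $\R^{n+1}$ has volume $\sqrt{n+1}/n!$. Also $n+1\le2^n$, and $(n+1)^n/n!=\prod_{j=1}^n(1+1/j)^j<\mathrm e^n$. So each facet has $g_0$-volume
$$\Big(\frac{n+1}4\Big)^n\,\frac{\sqrt{n+1}}{n!}<\Big(\frac{\mathrm e\sqrt2}{4}\Big)^n<1.$$

The facets are compact and smoothly embedded, so a large multiple $h$ of any Riemannian metric on $M$ satisfies $h\ge g_0$ on every closed facet. Let $U$ be the union of the interiors of the facets. It is an open set of full measure, on which $g_0$ is smooth. For a smooth function $\phi\colon M\to[0,1]$ with compact support in $U$, set
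$$g=\phi\,g_0+(1-\phi)\,h.$$
This is a smooth Riemannian metric on $M$, and $g_0\le g\le h$ on every closed facet. In particular,
$$\vol_g(M)\le\vol_{g_0}(M)+\vol_h(\{\phi<1\}).$$
The first term is strictly less than $\vol_\T(M)$. The second can be made arbitrarily small, by taking $\phi=1$ on a large compact subset of $U$. We choose $\phi$ so that property (1) holds.

\subsection{Approximating loops by edge loops}
Let $\gamma$ be a loop of $g$-length $L>0$. We first check that \emph{each function $u=\lambda_v\circ\gamma$ is $a$-Lipschitz}. Fix a time $t$. For $s$ near $t$, the point $\gamma(s)$ lies in one of the finitely many facets containing $\gamma(t)$. On each of these, $\lambda_v$ agrees near $\gamma(t)$ with a smooth function on $M$, whose differential at $\gamma(t)$ has $g$-norm at most $a$ because $g\ge g_0$. Hence $\limsup_{s\to t}|u(s)-u(t)|/|s-t|\le a$. As this holds for every $t$, the function $u$ is $a$-Lipschitz.

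Cut $\gamma$ into $k=\lfloor2L\rfloor+1$ arcs $\gamma_i$ of length less than $1/2$, where $\gamma_i$ runs from $x_i$ to $x_{i+1}$ and indices are taken modulo $k$. At the midpoint of $\gamma_i$, some barycentric coordinate $\lambda_{v_i}$ is at least $1/(n+1)=a/4$. By the Lipschitz bound, $\lambda_{v_i}>0$ on all of $\gamma_i$. So $\gamma_i$ lies in the open star of $v_i$, and is homotopic, with endpoints fixed, to the broken line from $x_i$ through $v_i$ to $x_{i+1}$.

Both $\lambda_{v_{i-1}}$ and $\lambda_{v_i}$ are positive at $x_i$, so $v_{i-1}$, $x_i$ and $v_i$ lie in one simplex. Inside it, we straighten the broken line from $v_{i-1}$ through $x_i$ to $v_i$ to an edge, or to a point if $v_{i-1}=v_i$. Thus $\gamma$ is freely homotopic to an edge loop $p$ with $l_\T(p)\le k$.

If $k\ge3$, then $l_\T(p)\le k\le\frac32(k-1)\le3L$. If $k\le2$, then $p$ is contractible, because $\T$ is a simplicial complex, and we replace $p$ by a vertex. A constant loop is also homotopic to a vertex. This proves property (2), and with it Theorem \ref{thm:smooth}.\qed

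\section{Concluding remarks}

The triangulation in Section \ref{sec:cut} may contain very thin simplices. So we do not recover the lower bound on the volume of each simplex in \cite[Theorem 1]{KLM}, which is of independent interest. The Main Theorem needs only the count that such a bound implies.

Both of our comparisons preserve the free homotopy class of a loop. The same proof, with the same constants, therefore applies when ``non-contractible'' is replaced by any property of free homotopy classes. In particular, it applies to the homological systole.

\end{document}
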